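\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\as}{{\mathcal A}}
\newcommand{\hs}{{\mathcal H}}
\newcommand{\es}{{\mathcal E}}
\newcommand{\qs}{{\mathcal Q}}
\newcommand{\ms}{{\mathcal M}}
\newcommand{\ys}{{\mathcal Y}}
\newcommand{\ds}{{\mathcal D}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\ts}{{\mathcal T}}
\newcommand{\leb}{{\mathcal L}^N}
\newcommand{\hn}{{\mathcal H}^{N-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
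\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\weakst}{\stackrel{\ast}{\rightharpoonup}}
\newcommand{\step}[2]{\medskip\noindent Step #1 -- {\sf #2.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Homogenization in vectorial Hencky plasticity]{Periodic homogenization in vectorial Hencky plasticity with arbitrary phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the two-scale and the macroscopic $\Gamma$-limits of periodic Hencky plasticity, as functionals of the displacement, the elastic strain and the plastic strain. Francfort and Giacomini did this for a scalar displacement and two Lipschitz phases with nested yield sets. We allow vector displacements with deviatoric plastic strains, measurable coefficients and any open Dirichlet part, and we obtain a cell formula. For phases of finite perimeter the dissipation is explicit. We also answer their question on the nature of the limit. In dimension at least two, a scalar composite of isotropic phases of finite perimeter has an elasto-plastic homogenized energy only if all its phases are identical.
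\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Introductory remarks}
A periodic mixture of elastic, perfectly plastic phases can be described on two scales or on one. Francfort and Giacomini derived a two-scale limit for quasi-static evolutions in \cite{FG14}. In \cite{FG26} they compare the two descriptions for the static, or Hencky, problem. They show that the two-scale energy is a $\Gamma$-limit for two-scale convergence. They also show that its minimum over microscopic strains with prescribed averages is the $\Gamma$-limit $\es^{hom}(u,e,p)$ of the original energies \cite[Theorems 3.9 and 3.14]{FG26}.

These theorems carry four restrictions. The displacement is scalar, there are two Lipschitz phases, the yield sets are nested, and the Dirichlet part $\Gamma_d$ of the boundary satisfies $\hn(\overline\Gamma_d\setminus\Gamma_d)=0$. No cell formula is given for $\es^{hom}$. Whether the limit is again elasto-plastic is settled in dimension one and left open otherwise, even for two isotropic phases whose yield stresses are proportional to their moduli \cite[Remark 4.8]{FG26}.

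We remove the four restrictions and answer the question. The results are as follows.

Both $\Gamma$-convergence theorems hold in vectorial plasticity, with trace-free plastic strains, as well as in the scalar case. The elasticity and the yield set need only be measurable, the domain is Lipschitz, and $\Gamma_d$ is any relatively open set (Theorems \ref{thm:2s} and \ref{thm:hom}). Moreover, $\es^{hom}$ is an integral functional whose density $f^{hom}(e,p)$ is given by a cell formula.

At this level of generality the dissipation of a measure is defined by duality. For finitely many phases of finite perimeter, ordered or not, we prove that it is the integral of an explicit density, which is an inf-convolution on the interfaces (Theorem \ref{thm:explicit}). Our functionals therefore coincide with those of \cite{FG26} in the setting of that paper.

Finally, we give necessary and sufficient conditions for $f^{hom}$, and for the one-field density $W^{hom}$, to be elasto-plastic (Proposition \ref{prop:crit}). For scalar isotropic phases of finite perimeter, $W^{hom}$ is elasto-plastic only if the material is homogeneous (Theorem \ref{thm:rigid}). So the conjecture recorded in \cite[Remark 4.8]{FG26} fails for \emph{every} genuine two-phase microstructure considered there. For vectorial isotropic von Mises phases we prove the same statement for $f^{hom}$. We also prove it for $W^{hom}$, except when the phases have equal bulk moduli and different shear moduli. In that case we only have the criterion of Proposition \ref{prop:crit}.

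The one-field homogenization of Hencky plasticity is due to Bouchitt\'e \cite{Bou} and to Demengel and Qi \cite{DQ}; see \cite{JS} for non-convex energies. These results do not keep track of the elastic and plastic strains. A link between one-scale and two-scale limits in $BV$, for continuous coefficients, is established in \cite{FF}. The interfacial inf-convolution was introduced in \cite{FG12} for piecewise $C^1$ interfaces, and the two-scale $\liminf$ inequality for such interfaces is in \cite{FG14}. Solombrino \cite{Sol} defined the dissipation as a supremum of stress-strain pairings in the sense of \cite{KT}, and recovered the formula of \cite{FG12} on smooth interfaces. Our definition is a variant of his. Scalar relaxation with $BV$ coefficients is treated in \cite{ADF}. The use of Bogovski\u\i's operator to restore the trace constraint after localization comes from Mora \cite{Mora}. The gap between first yield and collapse, which underlies Proposition \ref{prop:crit}, is familiar in mechanics \cite{Suq}.

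Section \ref{sec:setting} introduces the dissipation and computes it for phases of finite perimeter. Section \ref{sec:hom} contains the homogenization theorems, and Section \ref{sec:ep} examines the elasto-plastic character of the limit. The Appendix proves a lemma which lets us discard sets of small perimeter. It replaces truncation, which is not available in $BD$.

\subsection{Notation}
Throughout, $N\ge2$ and $q:=N/(N-1)$.

\medskip\noindent{\bf The two settings.}
Displacements take values in $\R^m$. In the \emph{vectorial} case $m=N$, $\X$ is the space of symmetric matrices, $\X_D$ is the subspace of trace-free ones, and $\xi_D$ is the projection of $\xi$ on $\X_D$. Further, $\ds u$ is the symmetrized gradient and $a\odot b$ is the symmetrized tensor product. In the \emph{scalar} case $m=1$, $\X=\X_D=\R^N$, $\ds u=Du$, $a\odot b=ab$ and $\tr=0$; here $BD$ means $BV$ and rigid motions are constants. The two cases are treated together.

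\medskip\noindent{\bf Measures and the torus.}
We write $\ms_b$ for finite Radon measures and identify integrable functions with measures. If $h(y,\cdot)$ is positively one-homogeneous, then $\int h(y,dP)$ stands for $\int h(y,P/|P|)\,d|P|$. Objects on $\ys:=\R^N/\Z^N$ are identified with periodic objects on $\R^N$. A bar denotes integration over $\ys$. For a measure on $\Om'\times\ys$, it thus denotes the marginal on $\Om'$.

\medskip\noindent{\bf Bounded deformation.}
We use the following facts \cite{Tem,ACD,Bab}. On a bounded Lipschitz domain, $BD$ embeds in $L^q$, embeds compactly in $L^1$, and has a continuous $L^1$ trace. On a ball $B$, the Poincar\'e--Korn inequality
\[
\|v-R\|_{L^q(B)}\le C(N)|\ds v|(B)
\]
holds, where $R$ is the orthogonal projection of $v$ on rigid motions. On $\ys$ it holds with $R=\bar v$. The measure $\ds v$ does not charge $\hn$-null sets, and its restriction to a $C^1$ hypersurface with normal $\nu$ has the form $a\odot\nu\,\hn$. For sets of finite perimeter we refer to \cite{AFP}.

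\section{Static heterogeneous Hencky plasticity}\label{sec:setting}

\subsection{The dissipation on the torus}
The material is described by a measurable field $\C(y)$ of symmetric operators on $\X$, and by closed convex sets $K(y)\subset\X_D$ whose support functions $H(y,\xi)$ are Borel in $(y,\xi)$. We assume only that, for some $0<c_1\le c_2$,
\begin{equation}\label{eq:bounds}
c_1|\xi|^2\le\C(y)\xi\cdot\xi\le c_2|\xi|^2\ \text{ on }\X,\qquad c_1|\xi|\le H(y,\xi)\le c_2|\xi|\ \text{ on }\X_D.
\end{equation}
Let $\Ss:=\{\sigma\in L^2(\ys;\X):\dv\sigma=0\}$. If $\sigma\in\Ss$ and $\sigma_D$ is bounded, then $\sigma\in L^N$. In the vectorial case this follows from $\nabla\tr\sigma=-N\dv\sigma_D$ and the Calder\'on--Zygmund estimate.

\begin{definition}
A pair $(E,P)\in L^q(\ys;\X)\times\ms_b(\ys;\X_D)$ is \emph{compatible} if
\[
E+P=\bar E+\bar P+\ds\ph\qquad\text{for some }\ph\in BD(\ys).
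\]
A measure $P$ is compatible if it belongs to a compatible pair.
\end{definition}

By Fourier series, $(E,P)$ is compatible if and only if $E+P$ is orthogonal to every smooth $\sigma\in\Ss$ with $\bar\sigma=0$. One can then take for $\ph$ the convolution of $E+P$ with a fixed integrable kernel, whose symbol is homogeneous of degree $-1$. In particular, compatibility is preserved by weak limits, by integration with respect to a parameter, and by adding constants.

We test compatible measures against the set
\[
\ts:=\{\tau=\sigma_D+\Phi:\ \sigma\in\Ss,\ \Phi\in C^0(\ys;\X_D),\ \tau(y)\in K(y)\text{ a.e.}\}.
\]
Call \emph{kernel} any $\rho\in C_c^\infty(\R^N)$ with $\rho\ge0$ and $\int\rho=1$; it need not be even. Set $\tau_\delta(y):=\int\tau(y+\delta z)\rho(z)\,dz$. For $(E,P)$ compatible and $\psi\in C^1(\ys)$, integration by parts gives
\[
\int\psi\,\tau_\delta\cdot dP=\int\psi\,\Phi_\delta\cdot dP+\int\psi\,\sigma_\delta\cdot(\bar E+\bar P-E)\,dy-\int\sigma_\delta\cdot(\ph\odot\nabla\psi)\,dy.
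\]
Here $\sigma_\delta\to\sigma$ in $L^N$, while $E,\ph\in L^q$. Hence $\tau_\delta\cdot P$ converges weakly* to a measure $[\tau\cdot P]$ which \emph{does not depend on the kernel}. It satisfies $|[\tau\cdot P]|\le c_2|P|$, it equals $\tau\cdot P$ if $P\in L^1$, and
\begin{equation}\label{eq:pair}
[\tau\cdot P](\ys)=\int\Phi\cdot dP+\bar\sigma\cdot(\bar E+\bar P)-\int\sigma\cdot E\,dy.
\end{equation}
The dissipation of a compatible measure is
\[
\hs_\ys(P):=\sup_{\tau\in\ts}\,[\tau\cdot P](\ys).
\]
It is sublinear, and
\begin{equation}\label{eq:HYb}
c_1|P|(\ys)\le\hs_\ys(P)\le c_2|P|(\ys),\qquad \hs_\ys(P)\le\int_\ys H(y,P)\,dy\quad\text{if }P\in L^1.
\end{equation}
The next lemma says that $\hs_\ys$ is the relaxation of $\int H(y,P)\,dy$.

\begin{lemma}\label{lem:relax}
Let $(E,P)$ be compatible.
\begin{itemize}
\item[(a)] If $(E_n,P_n)$ are compatible, $E_n\weak E$ in $L^q$ and $P_n\weakst P$, then $\hs_\ys(P)\le\liminf_n\hs_\ys(P_n)$.
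\item[(b)] If $E\in L^r$ with $r\in\{q,2\}$, there are smooth compatible pairs with $E_n\to E$ in $L^r$, $P_n\weakst P$ and $\int H(y,P_n)\,dy\to\hs_\ys(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) follows from \eqref{eq:pair}. For (b), let $\mathcal C$ be the convex cone of triplets $(E',P',t)$ with $(E',P')$ smooth and compatible and $t\ge\int H(y,P')\,dy$. We view it in $L^r\times\ms_b\times\R$, with the weak* topology on the second factor.

Suppose that $(E,P,\hs_\ys(P))$ is not in the closure of $\mathcal C$. By the Hahn--Banach theorem there are $\sigma\in L^{r'}\subset L^2$, $\Phi\in C^0(\ys;\X_D)$ and $s\ge0$ with
\[
\int(\Phi\cdot P'-\sigma\cdot E')\,dy\le st\ \text{ on }\mathcal C,\qquad \int\Phi\cdot dP-\int\sigma\cdot E\,dy>s\,\hs_\ys(P).
\]
After increasing $s$ slightly and dividing, we may take $s=1$. The choice $P'=0$ gives $\sigma\in\Ss$ and $\bar\sigma=0$. The choice $E'=-P'$, with $P'$ smooth and arbitrary, gives $\sigma_D+\Phi\in K(y)$ a.e. The strict inequality now contradicts \eqref{eq:pair}.

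On $\mathcal C\cap\{t<\hs_\ys(P)+1\}$ the measures $P'$ are bounded, so the closure can be reached by a sequence. Item (a) and \eqref{eq:HYb} give the convergence of the integrals.
\end{proof}

\subsection{Phases of finite perimeter}\label{sub:fp}
Suppose in this subsection that $\ys$ is partitioned into finitely many sets $\ys_i$ of finite perimeter, and that $K(y)=K_i$ on $\ys_i$. Let $H_i$ be the support function of $K_i$, let $\ys_i^1$ be the set of density points of $\ys_i$, and let $\Sigma_{ij}:=\partial^*\ys_i\cap\partial^*\ys_j$, with normal $\nu$ pointing into $\ys_i$. The sets $\ys_i^1$ and $\Sigma_{ij}$ cover $\ys$ up to an $\hn$-null set \cite[Theorem 4.17]{AFP}, which compatible measures do not charge.

Put $\X_\nu:=\{a\odot\nu:a\in\R^m\}\cap\X_D$. We choose the representative $H(y,\cdot):=H_i$ on $\ys_i^1$ and, for $y\in\Sigma_{ij}$,
\begin{equation}\label{eq:infconv}
H(y,\xi):=\min\{H_i(\xi_1)+H_j(\xi_2):\ \xi_1+\xi_2=\xi,\ \xi_1,\xi_2\in\X_{\nu(y)}\},
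\end{equation}
with the value $+\infty$ if $\xi\notin\X_{\nu(y)}$.

\begin{theorem}[\bf Explicit dissipation]\label{thm:explicit}
For phases of finite perimeter, every compatible $P$ satisfies
\[
\hs_\ys(P)=\int_\ys H(y,dP).
\]
\end{theorem}

\begin{proof}
\step{1}{Upper bound}
Fix $\tau=\sigma_D+\Phi\in\ts$. Let $\xi:=P/|P|$, and let $\ell$ be the density of $[\tau\cdot P]$ with respect to $|P|$. We show that $\ell\le H(y,\xi)$, $|P|$-a.e. By Fatou's lemma, for each kernel and along a fixed sequence $\delta\to0$,
\begin{equation}\label{eq:fatou}
\ell(y)\le\limsup_{\delta\to0}\tau_\delta(y)\cdot\xi(y)\qquad\text{for $|P|$-a.e. }y.
\end{equation}
If $y\in\ys_i^1$, the cluster points of $\tau_\delta(y)$ lie in $K_i$, and the claim follows there.

For the interfaces we use two flat kernels. Fix a unit vector $n$ and $0<\eta<1/2$, and write $z=z'+tn$ with $z'\perp n$. Let $\zeta(z')$ and $g(t)$ be smooth probability densities, compactly supported in $\{|z'|<1\}$ and in $(1,2)$ respectively. Set
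\[
\rho^\pm(z):=\zeta(z')\,\eta^{-1}g(\pm t/\eta),
\]
and let $\tau^\pm_\delta$ be the corresponding averages of $\tau$.

Let $\gamma$ be the compactly supported primitive of $\eta^{-1}(g(t/\eta)-g(-t/\eta))$. Then $|\gamma|\le1$ and $\supp\gamma\subset[-2\eta,2\eta]$. With a fixed cut-off $\kappa$ equal to $1$ on $[-1,1]$, put
\[
\chi(z):=\zeta(z')\,\kappa(t)\int_0^t\gamma .
\]
Given $b\odot n\in\X_n$, let $v:=b\,\partial_n\chi-n\,\partial_b\chi$ in the vectorial case, where $b\perp n$, and $v:=b\,\partial_n\chi$ in the scalar case. Then $v$ has compact support, $\tr\ds v=0$, and
\[
\|\ds v-(\rho^+-\rho^-)\,b\odot n\|_{L^1}\le C\eta|b|.
\]
Since $\int\sigma_D(y+\delta z)\cdot\ds v(z)\,dz=0$, $\sigma_D$ is bounded and $\Phi$ is continuous, we get for every $y$
\begin{equation}\label{eq:traction}
\limsup_{\delta\to0}|(\tau_\delta^+(y)-\tau_\delta^-(y))\cdot(b\odot n)|\le C\eta|b|,
\end{equation}
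with $C$ independent of $n$ and $\eta$.

Now let $y\in\Sigma_{ij}$ with $|\nu(y)-n|<\eta/2$. Then $\supp\rho^\pm\subset\{\pm z\cdot\nu(y)>0\}$, so the cluster points of $\tau_\delta^+(y)$ lie in $K_i$ and those of $\tau^-_\delta(y)$ lie in $K_j$. If $H(y,\xi(y))$ is finite, take an optimal splitting $\xi(y)=\xi_1+\xi_2$. The term $\xi_2$ is bounded by $c_2/c_1$ and lies within $C\eta$ of $\X_n$. Write
\[
\tau^+_\delta\cdot\xi=\tau_\delta^+\cdot\xi_1+\tau_\delta^-\cdot\xi_2+(\tau_\delta^+-\tau_\delta^-)\cdot\xi_2 .
\]
By \eqref{eq:fatou} and \eqref{eq:traction}, $\ell(y)\le H(y,\xi(y))+C\eta$ for $|P|$-a.e. such $y$. Countably many choices of $(n,\eta)$ prove the claim.

\step{2}{Set-up for the lower bound}
Take $(E_n,P_n)$ from Lemma \ref{lem:relax}(b) with $r=q$. On $\R^N$ we have $E_n+P_n=\ds v_n$ and $E+P=\ds v$, with $v_n$ smooth and $v_n\to v$ in $L^1_{loc}$. Along a subsequence $H(y,P_n)\leb\weakst\mu$, and $\mu(\ys)=\hs_\ys(P)$. Put $\omega:=\mu+(1+|E|)\leb$, so that $|P|+|\ds v|\le C\omega$. It suffices to show that
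\begin{equation}\label{eq:goal}
\frac{d\mu}{d\omega}(y_0)\ge H\Big(y_0,\frac{dP}{d\omega}(y_0)\Big)\qquad\text{for $|P|$-a.e. }y_0.
\end{equation}
Write $B_r:=B(y_0,r)$. We may assume that $y_0$ is a Lebesgue point, with respect to $\omega$, of both densities. We may also assume that $\int_{B_r}|E-E_0|\,dy=o(\omega(B_r))$ for some constant $E_0$; at $\omega$-a.e. point of the singular part of $\omega$ this holds with $E_0=0$.

Since $\omega\ge\leb$, there is a sequence $r\to0$ along which $\omega(B_{2r})\le4^{N+1}\omega(B_{r/2})$. We use only these radii. With $\psi_r$ as in Lemma \ref{lem:removal} of the Appendix, let $\omega_r:=\int\psi_r\,d\omega$. Then
\[
r^N+\limsup_n\int_{B_r}(|E_n|+|P_n|)\,dy\le C\omega_r .
\]
For quantities depending on $n$, $r$ and a parameter $\eta>0$, we write $A\approx A'$ if
\[
\limsup_{\eta\to0}\,\limsup_{r\to0}\,\limsup_{n\to\infty}\,|A-A'|/\omega_r=0.
\]
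We shall use that a set $F$ of locally finite perimeter satisfies $|D\chi_F|(B_r)=o(r^{N-1})$ at $\hn$-a.e. point $y_0$ where it has density zero \cite[(2.41) and Theorem 3.61]{AFP}.

\step{3}{Points of $\ys_i^1$}
For small $r$, apply Lemma \ref{lem:removal} with $F$ the complement of $\ys_i$ and $v^1=v^2=v_n$. The resulting set $G$ depends on $\eta,r,n$ and satisfies $\int_G\psi_r\ds v_n\approx0$. Since $|G|\le\eta r^N$, also $\int_G\psi_r|E_n|\approx0$. Hence $\int_G\psi_rP_n\approx0$. By Jensen's inequality,
\[
\int\psi_rH(y,P_n)\,dy\ge H_i\Big(\int_{\R^N\setminus G}\psi_rP_n\,dy\Big)\approx H_i\Big(\int\psi_r\,dP\Big).
\]
Dividing by $\omega_r$ gives \eqref{eq:goal}.

\step{4}{Points of $\Sigma_{ij}$}
Up to an $\hn$-null set, $\Sigma_{ij}$ is covered by countably many $C^1$ graphs whose normals agree with $\pm\nu$. So we may assume that $y_0$ lies on one of them, $\Gamma$, and that its two sides $O^1,O^2$ are such that
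\[
F:=(\ys_i\triangle O^1)\cup(\ys_j\triangle O^2)
\]
has density zero at $y_0$. We may further assume that $|D\chi_F|(B_r)=o(r^{N-1})$ and $\omega(B_r\setminus\Gamma)=o(\omega(B_r))$. In particular $\int_{B_r}|E_n|\approx0$.

Let $R_n\to R$ be the rigid motions associated with $v_n$ and $v$ on $B_r$. For $l=1,2$ put $v_n^l:=\chi_{O^l}(v_n-R_n)$ and $v^l:=\chi_{O^l}(v-R)$. Then
\[
\ds v_n^l=\chi_{O^l}\ds v_n+S_n^l,\qquad S_n^l=\pm(v_n-R_n)\odot\nu_\Gamma\,\hn\lfloor\Gamma,\qquad S_n^1+S_n^2=0.
\]
The rescaled graphs converge in $C^1$ to a hyperplane. The trace and Poincar\'e--Korn inequalities therefore give $|S_n^l|(B_r)\le C\int_{B_r}|\ds v_n|$, uniformly for small $r$.

Apply Lemma \ref{lem:removal} to $F,v_n^1,v_n^2$, and set
\[
A^l:=\int_{O^l\setminus G}\psi_rP_n\,dy\in\X_D.
\]
Then
\begin{equation}\label{eq:A12}
\int\psi_rH(y,P_n)\,dy\ge H_i(A^1)+H_j(A^2),\qquad A^1+A^2\approx\int\psi_r\,dP.
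\end{equation}
Let $\Pi$ be the projection on the orthogonal complement of $\{a\odot\nu(y_0):a\in\R^m\}$. Since $\nu_\Gamma$ is continuous, $|\Pi S_n^l|(B_r)\approx0$. Thus
\[
\Pi A^l\approx\Pi\int_{\R^N\setminus G}\psi_r\,d\ds v_n^l\approx\Pi\int\psi_r\,d\ds v_n^l\approx\Pi\int\psi_r\,d\ds v^l\approx0.
\]
The last relation holds for the following reason. We have $|\ds v^l|(B_r)\le C\omega_r$ by lower semicontinuity. On $\Gamma$ the measure $\ds v^l$ has the form $a\odot\nu_\Gamma\,\hn$, and off $\Gamma$ it is dominated by $C\omega$.

Along a diagonal sequence, the bounded quantities $A^l/\omega_r$ converge to some $\xi_l\in\X_{\nu(y_0)}$. By \eqref{eq:A12}, $\xi_1+\xi_2=\frac{dP}{d\omega}(y_0)$ and $\frac{d\mu}{d\omega}(y_0)\ge H_i(\xi_1)+H_j(\xi_2)$. This is \eqref{eq:goal}.
\end{proof}

\subsection{The energy of the composite}
Let $\Om\subset\R^N$ be bounded, open and Lipschitz, and let $\Gamma_d$ be any relatively open subset of $\partial\Om$. Fix a bounded open set $\Om'\supset\Om$ with $\Om'\cap\partial\Om=\Gamma_d$, and a datum $w\in H^1(\R^N;\R^m)$. The set $\as(w)$ of admissible configurations consists of the triplets
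\[
(u,e,p)\in BD(\Om')\times L^2(\Om';\X)\times\ms_b(\Om';\X_D)
\]
with $\ds u=e+p$ in $\Om'$ and $(u,e,p)=(w,\ds w,0)$ on $\Om'\setminus\Omb$.

For $\Lambda\in\ms_b(\Om'\times\ys;\X)$ and $\theta\in C_c^\infty(\Om')$, let $\Lambda[\theta]$ be the marginal on $\ys$ of $\theta(x)\Lambda$. Call \emph{partition} a finite family of functions $\theta_j\in C_c^\infty(\Om')$ with $\theta_j\ge0$ and $\sum_j\theta_j\le1$. If all the $\Lambda[\theta]$ are compatible, define the sublinear functional
\[
\hs_{2s}(\Lambda):=\sup\Big\{\sum_j\hs_\ys(\Lambda[\theta_j]):\ \{\theta_j\}\text{ a partition}\Big\}.
\]

\begin{lemma}\label{lem:H2s}
We have $c_1|\Lambda|(\Om'\times\ys)\le\hs_{2s}(\Lambda)\le c_2|\Lambda|(\Om'\times\ys)$. If the marginal of $|\Lambda|$ on $\ys$ is absolutely continuous, then $\hs_{2s}(\Lambda)\le\int H(y,d\Lambda)$. For phases of finite perimeter, $\hs_{2s}(\Lambda)=\int H(y,d\Lambda)$ for all $\Lambda$ in the domain of $\hs_{2s}$.
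\end{lemma}

\begin{proof}
Let $h:\ys\times\X_D\to[0,+\infty]$ be Borel, and sublinear and lower semicontinuous in its second variable. By \eqref{eq:HYb} and Theorem \ref{thm:explicit}, it is enough to prove that
\begin{equation}\label{eq:part}
\sup_{\{\theta_j\}}\sum_j\int_\ys h(y,d\Lambda[\theta_j])=\int_{\Om'\times\ys}h(y,d\Lambda).
\end{equation}
Disintegrate $\Lambda$ into measures $\Lambda_y$ on $\Om'$ with respect to the marginal $\mm$ of $|\Lambda|$ on $\ys$. The sum in \eqref{eq:part} is $\int\sum_jh(y,\Lambda_y(\theta_j))\,d\mm(y)$, so Jensen's inequality gives $\le$.

Conversely, take partitions $\{\theta^n_j\}$ with $\sum_j\theta_j^n\to1$ pointwise and with supports of diameter at most $1/n$. Pick $x_j^n\in\supp\theta_j^n$. For each $y$ we have $\sum_j\Lambda_y(\theta_j^n)\delta_{x_j^n}\weakst\Lambda_y$. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} for fixed $y$, followed by Fatou's lemma, gives $\ge$.
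\end{proof}

For a measure $\mu$ on $\Om'$, let $\lambda_\e\mu$ be its image under $x\mapsto(x,x/\e)\in\Om'\times\ys$, and let $\mu^\e$ be its image under $x\mapsto x/\e\in\ys$. Thus $(\lambda_\e\mu)[\theta]=(\theta\mu)^\e$. For a function $f$ one has
\[
f^\e(y)=\e^N\sum_{k\in\Z^N}f(\e(y+k)),\qquad \|f^\e\|_{L^r(\ys)}\le C\|f\|_{L^r(\Om')}\quad(\e\le1,\ r\in\{q,2\}).
\]
If $(u,e,p)\in\as(w)$ and $\theta\in C_c^\infty(\Om')$, the Leibniz rule for $\theta u$ gives
\begin{equation}\label{eq:fold}
(\theta e+u\odot\nabla\theta)^\e+(\theta p)^\e=\e^{-1}\ds_y(\theta u)^\e .
\end{equation}
The first term is in $L^q(\ys)$, so $(\theta p)^\e$ is compatible. We can therefore define on $\as(w)$
\[
\es_\e(u,e,p):=\qs_\e(e)+\hs_\e(p),\qquad \qs_\e(e):=\frac12\int_\Om\C\Big(\frac x\e\Big)e\cdot e\,dx,\qquad \hs_\e(p):=\hs_{2s}(\lambda_\e p).
\]
By Lemma \ref{lem:H2s}, $\hs_\e(p)\le\int H(x/\e,p)\,dx$ if $p\in L^1$. For phases of finite perimeter,
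\[
\hs_\e(p)=\int_{\Om\cup\Gamma_d}H\Big(\frac x\e,\frac p{|p|}\Big)\,d|p|\qquad\text{for all }(u,e,p)\in\as(w).
\]

\begin{remark}
Suppose there are two Lipschitz phases with $K_1\subset K_2$. Then \eqref{eq:infconv} equals $H_1$ on $\X_\nu$, and the density of a compatible measure lies in $\X_\nu$ on the interface. By \eqref{eq:part}, we may therefore take $H=H_1$ on the interface in the formulas for $\hs_\e$ and $\hs_{2s}$. These are the dissipations of \cite{FG26}. That paper also includes the elastic energy of $w$ on $\Om'\setminus\Om$, a convergent constant which we omit.\hfill\P
\end{remark}

\section{Homogenization for periodic Hencky plasticity}\label{sec:hom}

\subsection{The two-scale setting}
Following \cite{All,Amar}, we say that $(u_\e,e_\e,p_\e)\in\as(w)$ \emph{two-scale converges} to $(u,E,P)$ if it is bounded in $BD\times L^2\times\ms_b$ and
\[
u_\e\to u\ \text{ in }L^1(\Om'),\qquad \lambda_\e e_\e\weakst E,\quad\lambda_\e p_\e\weakst P\ \text{ in }\ms_b(\Om'\times\ys).
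\]
Then $E\in L^2$, $e_\e\weak\bar E$ and $p_\e\weakst\bar P$. Every sequence converging weakly* in $BD\times L^2\times\ms_b$ has a two-scale convergent subsequence.

\begin{definition}
$\as_{2s}(w)$ is the set of $(u,E,P)\in BD(\Om')\times L^2(\Om'\times\ys;\X)\times\ms_b(\Om'\times\ys;\X_D)$ such that
\begin{itemize}
\item $(u,E,P)=(w,\ds w,0)$ on $(\Om'\setminus\Omb)\times\ys$;
\item $\ds u=\bar E+\bar P$ in $\Om'$;
\item $(E[\theta],P[\theta])$ is compatible for every $\theta\in C_c^\infty(\Om')$.
\end{itemize}
On this set we put
\[
\es_{2s}(u,E,P):=\qs_{2s}(E)+\hs_{2s}(P),\qquad\qs_{2s}(E):=\frac12\int_{\Om\times\ys}\C(y)E\cdot E\,dx\,dy.
\]
\end{definition}

The last two conditions say that $E+P-\ds u\otimes\leb=\ds_y\mu$ for a finite measure $\mu$ with $\bar\mu=0$, which is the definition in \cite{FG14,FG26}. Indeed, $\mu$ is obtained by convolving $E+P$ in $y$ with the integrable kernel that inverts $\ds$.

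\subsection{Two-scale homogenization}

\begin{theorem}[\bf The two-scale $\Gamma$-limit]\label{thm:2s}
Assume only \eqref{eq:bounds}, in either the scalar or the vectorial case.
\begin{itemize}
\item[(a)] If $(u_\e,e_\e,p_\e)\in\as(w)$ two-scale converges to $(u,E,P)$, then $(u,E,P)\in\as_{2s}(w)$ and
\[
\es_{2s}(u,E,P)\le\liminf_{\e\to0}\es_\e(u_\e,e_\e,p_\e).
\]
\item[(b)] Every $(u,E,P)\in\as_{2s}(w)$ is the two-scale limit of triplets $(u_\e,e_\e,p_\e)\in\as(w)$ with $p_\e\in L^1(\Om;\X_D)$ and
\[
\lim_{\e\to0}\es_\e(u_\e,e_\e,p_\e)=\lim_{\e\to0}\Big(\qs_\e(e_\e)+\int_\Om H\Big(\frac x\e,p_\e\Big)dx\Big)=\es_{2s}(u,E,P).
\]
\end{itemize}
\end{theorem}

The theorem thus also applies to the unrelaxed energy, in which $p$ is required to be integrable. For (b), we first regularize in the macroscopic variable alone.

\begin{lemma}\label{lem:macro}
Given $(u,E,P)\in\as_{2s}(w)$, there are $(u_n,E_n,P_n)\in\as_{2s}(w)$ with
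\[
u_n\to u\text{ in }L^1,\qquad E_n\to E\text{ in }L^2,\qquad P_n\weakst P,\qquad\limsup_n\hs_{2s}(P_n)\le\hs_{2s}(P),
\]
such that the marginal of $|P_n|$ on $\Om'$ is an integrable function vanishing outside $\Om$.
\end{lemma}

\begin{proof}
Subtracting $(w,\ds w,0)$, we may assume that $w=0$. Take a locally finite partition of unity $\{\psi_i\}\subset C_c^\infty(\Om')$ on $\Om'$. Since $\Om$ is Lipschitz, we can take the supports so small that, for each $i$, there are kernels $\rho_i$ supported arbitrarily close to $0$ with
\[
(\supp\psi_i\cap\Omb)+\supp\rho_i\subset\Om.
\]
Given $\delta>0$, choose $\rho_i$ supported within distance $\min\{\delta,\frac12\dist(\supp\psi_i,\partial\Om')\}$ of $0$, and such that
\[
\|\rho_i*(\psi_iu)-\psi_iu\|_{L^1}+\|\rho_i*(\psi_iE)-\psi_iE\|_{L^2}+\|r_i\|_{L^q}\le2^{-i}\delta .
\]
Here $r_i:=\rho_i*(u\odot\nabla\psi_i)-u\odot\nabla\psi_i$, and all convolutions are in $x$. Define
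\[
(u',E',P'):=\sum_i\rho_i*\big(\psi_i\,(u,E,P)\big).
\]
The sum is locally finite in $\Om'$, and each term is supported in $\Om$. The marginal of $|P'|$ is an integrable function, of mass at most $|P|(\Om'\times\ys)$. Testing with uniformly continuous functions shows that $P'\weakst P$ as $\delta\to0$.

For $\theta\in C_c^\infty(\Om')$ we have $E'[\theta]=E[\tilde\theta]$ and $P'[\theta]=P[\tilde\theta]$, where
\[
\tilde\theta(x):=\sum_i\psi_i(x)\int\rho_i(z)\theta(x+z)\,dz .
\]
This sum is finite, and the map $\theta\mapsto\tilde\theta$ sends partitions to partitions. Hence $(E'[\theta],P'[\theta])$ is compatible and $\hs_{2s}(P')\le\hs_{2s}(P)$.

Since $\sum_i\nabla\psi_i=0$, we have $\ds u'=\bar E'+\bar P'+r$ with $r:=\sum_ir_i$. The function $r$ vanishes outside $\Om$ and $\|r\|_{L^q}\le\delta$. If the supports of the $\psi_i$ and $\rho_i$ are small enough, $r$ has zero mean on each of the finitely many components of $\Om$.

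In the vectorial case, Bogovski\u\i's theorem \cite{Bog} provides $z\in W_0^{1,q}(\Om;\R^N)$ with $\dv z=\tr r$ and $\|z\|_{W^{1,q}}\le C\delta$. In the scalar case put $z=0$. Then $r-\ds z$ takes values in $\X_D$, and
\[
\big(u'-z,\ E',\ P'+(r-\ds z)\otimes\leb\big)\in\as_{2s}(0).
\]
The added term changes $\hs_{2s}$ by at most $C\delta$. It remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2s}]
\step{1}{The lower bound}
Fix $\theta\in C_c^\infty(\Om')$. The functions $(\theta e_\e)^\e$ are bounded in $L^2(\ys)$ and converge weakly to $E[\theta]$. The functions $(u_\e\odot\nabla\theta)^\e$ are bounded in $L^q(\ys)$. They converge weakly to the constant $\int u\odot\nabla\theta\,dx$, because $u_\e\to u$ in $L^1$. Finally, $(\theta p_\e)^\e\weakst P[\theta]$.

By \eqref{eq:fold} and Lemma \ref{lem:relax}(a), the pair $(E[\theta],P[\theta])$ is compatible and
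\[
\hs_\ys(P[\theta])\le\liminf_{\e\to0}\hs_\ys\big((\theta p_\e)^\e\big).
\]
Summing over a partition and taking the supremum gives $\hs_{2s}(P)\le\liminf\hs_\e(p_\e)$. The other two conditions defining $\as_{2s}(w)$ pass to the limit directly.

For the elastic energy, let $\Psi(x,y)$ be a finite sum of products $\theta(x)\phi(y)$, with $\theta\in C_c^\infty(\Om)$ and $\phi$ smooth. Put $\Psi_\e(x):=\Psi(x,x/\e)$. Then
\[
\qs_\e(e_\e)\ge\int_\Om\C(x/\e)\Psi_\e\cdot(e_\e-\tfrac12\Psi_\e)\,dx\longrightarrow\int_{\Om\times\ys}\C\Psi\cdot(E-\tfrac12\Psi)\,dx\,dy .
\]
The convergence holds because $(\theta e_\e)^\e\weak E[\theta]$ in $L^2(\ys)$ and $\C$ is bounded. Letting $\Psi\to E$ in $L^2(\Om\times\ys)$ proves (a).

\step{2}{Reduction to finitely many cell problems}
In view of (a), it is enough to prove the upper bound for $\qs_\e(e_\e)+\int H(x/\e,p_\e)\,dx$. A bound on this quantity bounds the strains, and for bounded sequences two-scale convergence is tested against countably many functions. So diagonal arguments are allowed. By Lemma \ref{lem:macro}, we may assume that the marginal of $|P|$ is an integrable function vanishing outside $\Om$. Set $e:=\bar E$ and $p:=\bar P\in L^1(\Om)$.

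Let $Q_j$ be the open cubes of a grid of side $h$ whose closures lie in $\Om$. Choose $\theta_j\in C_c^\infty(Q_j)$ with $0\le\theta_j\le1$ and $m_j:=\int\theta_j\ge(1-h)h^N$. Consider the averaging operator in $x$,
\[
I_hf:=\sum_j\frac{\theta_j}{m_j}\int\theta_jf\,dx .
\]
It is a contraction on $L^1(\Om)$ and on $L^2(\Om\times\ys)$, and it converges strongly to the identity on both as $h\to0$.

The pairs $(E_j,P_j):=(E[\theta_j],P[\theta_j])/m_j$ are compatible, and $\sum_jm_j\hs_\ys(P_j)\le\hs_{2s}(P)$. Put $I_hP:=\sum_j\theta_j\otimes P_j$. For $\Psi\in C^0_0(\Om'\times\ys)$ we have $\int\Psi\cdot dI_hP=\int I_h\Psi\cdot dP$. Now $\sup_y|I_h\Psi-\Psi|$ is bounded and tends to $0$ in measure on $\Om$. By the assumption on the marginal of $|P|$, it follows that $I_hP\weakst P$.

\step{3}{The recovery sequence}
For fixed $h$, Lemma \ref{lem:relax}(b) with $r=2$ approximates each $(E_j,P_j)$ by smooth compatible pairs $(E_j',P_j')$. Write $E_j'+P_j'=\bar E_j'+\bar P_j'+\ds\ph_j$ with $\ph_j$ smooth, and set
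\[
\hat E:=e+\sum_j\theta_j(x)\big(E'_j(y)-\bar E_j'\big),\qquad\hat P:=p+\sum_j\theta_j(x)\big(P_j'(y)-\bar P_j'\big).
\]
Define
\[
u_\e:=u+\e\sum_j\theta_j\,\ph_j\Big(\frac x\e\Big),\qquad e_\e:=\hat E\Big(x,\frac x\e\Big)+\e\sum_j\ph_j\Big(\frac x\e\Big)\odot\nabla\theta_j,\qquad p_\e:=\hat P\Big(x,\frac x\e\Big).
\]
This triplet is in $\as(w)$, and $p_\e\in L^1(\Om;\X_D)$. Recall that $\int a(x)b(x/\e)\,dx\to\bar b\int a\,dx$ for $a\in L^1$ and $b\in L^\infty(\ys)$. Hence the triplet two-scale converges to $(u,\hat E,\hat P)$, and $\qs_\e(e_\e)\to\qs_{2s}(\hat E)$. By sublinearity of $H$,
\[
\limsup_{\e\to0}\int_\Om H\Big(\frac x\e,p_\e\Big)dx\le\sum_jm_j\int_\ys H(y,P_j')\,dy+c_2\Big\|p-\sum_j\theta_j\bar P_j'\Big\|_{L^1}.
\]
As $(E_j',P_j')\to(E_j,P_j)$, the right-hand side tends to a limit not exceeding $\hs_{2s}(P)+c_2\|p-I_hp\|_{L^1}$. At the same time,
\[
\hat E\to e-I_he+I_hE\ \text{ in }L^2,\qquad\hat P\weakst(p-I_hp)\otimes\leb+I_hP.
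\]
As $h\to0$ these converge to $E$ in $L^2(\Om'\times\ys)$ and weakly* to $P$. A diagonal argument proves (b).
\end{proof}

\subsection{The homogenization result}
For $e\in\X$ and $p\in\X_D$ define
\begin{align*}
f^{hom}(e,p)&:=\inf\Big\{\int_\ys\big(\tfrac12\C E\cdot E+H(y,P)\big)dy:\ (E,P)\text{ smooth and compatible},\ \bar E=e,\ \bar P=p\Big\},\\
H^{hom}(p)&:=\inf\Big\{\int_\ys H(y,p+\ds\ph)\,dy:\ \ph\in C^\infty(\ys;\R^m),\ \tr\ds\ph=0\Big\}.
\end{align*}

\begin{theorem}[\bf Homogenization and cell formula]\label{thm:hom}
Assume only \eqref{eq:bounds}, in either the scalar or the vectorial case. Extend $\es_\e$ by $+\infty$ outside $\as(w)$. Then $\es_\e$ sequentially $\Gamma$-converges, for the product of the weak* $BD(\Om')$, weak $L^2(\Om')$ and weak* $\ms_b(\Om')$ convergences. The limit is $+\infty$ outside $\as(w)$, and on $\as(w)$ it is
\begin{align}
\es^{hom}(u,e,p)&=\min\{\es_{2s}(u,E,P):\ (u,E,P)\in\as_{2s}(w),\ \bar E=e,\ \bar P=p\}\label{eq:min}\\
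&=\int_\Om f^{hom}(e,p^a)\,dx+\int_{\Om\cup\Gamma_d}H^{hom}\Big(\frac{p^s}{|p^s|}\Big)\,d|p^s|,\label{eq:cell}
\end{align}
where $p=p^a\leb+p^s$ is the Lebesgue decomposition.
\end{theorem}

The proof uses the dual forms of the two densities. For $s\in\X$ and $t\in\X_D$ set
\begin{align}
K^{hom}&:=\{\bar\sigma_D:\ \sigma\in\Ss,\ \sigma_D\in K(y)\text{ a.e.}\},\notag\\
J(s,t)&:=\min\Big\{\frac12\int_\ys\C^{-1}\sigma\cdot\sigma\,dy:\ \sigma\in\Ss,\ \bar\sigma=s,\ t+(\sigma-s)_D\in K(y)\text{ a.e.}\Big\}.\label{eq:J}
\end{align}
By weak compactness, $K^{hom}$ is compact and convex, and $J$ is convex and lower semicontinuous. The domain of $J$ is $\X\times K^{hom}$.

\begin{lemma}\label{lem:dual}
The functions $f^{hom}$ and $J$ are Legendre transforms of each other, and $H^{hom}$ is the support function of $K^{hom}$.
\end{lemma}

\begin{proof}
The integral defining $f^{hom}$ is convex and continuous on $L^2\times L^1$. It is minimized over $(e,p)+V$, where $V$ is spanned by the smooth pairs $(\ds\ph,0)$ and $(-P,P)$ with $\bar P=0$. The annihilator of $V$ in $L^2\times L^\infty$ consists of the $(\sigma,\tau)$ with $\sigma\in\Ss$ and $\tau-\sigma_D$ constant. Fenchel--Rockafellar duality \cite[Chapter III]{ET} gives
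\[
f^{hom}(e,p)=\max\Big\{\bar\sigma\cdot e+\bar\tau\cdot p-\frac12\int\C^{-1}\sigma\cdot\sigma\,dy:\ (\sigma,\tau)\in V^\perp,\ \tau\in K(y)\text{ a.e.}\Big\}=J^*(e,p).
\]
The same argument applies to $H^{hom}$. Indeed, by Fourier series, $\tau\in L^\infty(\ys;\X_D)$ is orthogonal to all smooth trace-free $\ds\ph$ exactly when $\tau=\sigma_D$ for some $\sigma\in\Ss$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The set in \eqref{eq:min} contains the fields independent of $y$ and is weakly* closed. On it, $\es_{2s}$ is coercive and lower semicontinuous by Lemmas \ref{lem:H2s} and \ref{lem:relax}(a). So the minimum is attained. Theorem \ref{thm:2s} and two-scale compactness then give $\Gamma$-convergence to \eqref{eq:min}. It remains to prove \eqref{eq:cell}.

Let $(u,E,P)$ be a competitor in \eqref{eq:min}. Take $(s,t)\in\X\times K^{hom}$ and the minimizer $\sigma$ in \eqref{eq:J}. Then $\sigma_D+t-s_D\in\ts$. For $\theta\ge0$, formula \eqref{eq:pair} and Young's inequality give
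\[
\hs_\ys(P[\theta])+\frac12\int_{\Om'\times\ys}\theta\,\C E\cdot E\,dx\,dy\ge\int\theta\,\big(s\cdot e+t\cdot p^a-J(s,t)\big)dx+\int\theta\,t\cdot dp^s.
\]
Let $A_j$ be finitely many disjoint compact subsets of $\Om\cup\Gamma_d$, and choose a pair $(s_j,t_j)$ for each. Apply the inequality to partitions with $\theta_j\to\chi_{A_j}$ and sum. This yields
\[
\es_{2s}(u,E,P)\ge\sum_j\Big(\int_{A_j}\big(s_j\cdot e+t_j\cdot p^a-J(s_j,t_j)\big)dx+t_j\cdot p^s(A_j)\Big).
\]
By Lemma \ref{lem:dual} and \cite[Lemma 2.35]{AFP}, the supremum of the right-hand side over all choices is \eqref{eq:cell}.

Conversely, let $(E_k,P_k)$ be a sequence which is dense in $V$ for the $L^2\times L^1$ norm. Let $\ds\ph_l$ be a sequence which is $L^1$-dense among smooth trace-free fields of this form. Fix $\delta>0$. For $x\in\Om$, let $k(x)$ be the first index for which $(e(x)+E_k,\,p^a(x)+P_k)$ achieves $f^{hom}(e(x),p^a(x))$ up to $\delta$. Let $l(x)$ be the first index for which $\ph_l$ achieves $H^{hom}(\frac{p^s}{|p^s|}(x))$ up to $\delta$. Both are measurable in $x$. Set
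\[
E:=e+\chi_\Om E_{k(x)}(y),\qquad P:=p\otimes\leb+\chi_\Om P_{k(x)}(y)\,\leb\otimes\leb+\ds\ph_{l(x)}(y)\,|p^s|\otimes\leb.
\]
By \eqref{eq:bounds}, $E\in L^2$ and $P$ is a finite measure, so $(u,E,P)$ is a competitor in \eqref{eq:min}. By Lemma \ref{lem:H2s}, its energy exceeds \eqref{eq:cell} by at most $\delta(|\Om|+|p^s|(\Om'))$.
\end{proof}

\section{When is the homogenized energy elasto-plastic?}\label{sec:ep}

\subsection{A criterion}
The one-field density of \cite{Bou,DQ,FG26} is
\[
W^{hom}(\xi)=\min_{p\in\X_D}f^{hom}(\xi-p,p).
\]
Consider functions $f_0(e,p)=\frac12\C_0e\cdot e+H_0(p)$, where $\C_0$ is positive definite and $H_0$ is the support function of a compact convex set $K_0\subset\X_D$. We call $f^{hom}$ \emph{elasto-plastic} if it equals such an $f_0$. We call $W^{hom}$ \emph{elasto-plastic} if $W^{hom}(\xi)=\min_pf_0(\xi-p,p)$ for such an $f_0$. The first property implies the second.

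Let $\sigma_s$ be the purely elastic stress with mean $s$. It is the unique minimizer of $\int\C^{-1}\sigma\cdot\sigma\,dy$ among $\sigma\in\Ss$ with $\bar\sigma=s$, and the minimum is $(\C^{hom})^{-1}s\cdot s$. The field $\sigma_s$ is linear in $s$, and $(\C^{-1}\sigma_s,0)$ is compatible.

\begin{proposition}\label{prop:crit}
Assume only \eqref{eq:bounds}.
\begin{itemize}
\item[(a)] $W^{hom}$ is elasto-plastic if and only if $(\sigma_s)_D\in K(y)$ a.e. whenever $s_D\in K^{hom}$.
\item[(b)] $f^{hom}$ is elasto-plastic if and only if $\sigma_s\equiv s$ for every $s$, and $K^{hom}\subset K(y)$ for a.e. $y$.
\end{itemize}
\end{proposition}

\begin{proof}
The Legendre transforms of $f^{hom}$ and $W^{hom}$ are $J(s,t)$ and $J(s,s_D)$. So $f^{hom}$ is elasto-plastic exactly when, for some $\C_0$ and $K_0$, the function $J(s,t)$ equals $\frac12\C_0^{-1}s\cdot s$ for $t\in K_0$ and $+\infty$ otherwise. For $W^{hom}$ the same is required only when $t=s_D$.

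Comparing domains gives $K_0=K^{hom}$. Next,
\[
\lambda^{-2}J(\lambda s,\lambda t)\to\tfrac12(\C^{hom})^{-1}s\cdot s\qquad\text{as }\lambda\to0.
\]
Indeed, dropping the pointwise constraint gives the lower bound. For the upper bound, $\lambda$ times any mollification of $\sigma_s$ is admissible when $\lambda$ is small. Hence $\C_0=\C^{hom}$.

By uniqueness of $\sigma_s$, we have $J(s,t)=\frac12(\C^{hom})^{-1}s\cdot s$ if and only if $t+(\sigma_s-s)_D\in K(y)$ a.e. Taking $t=s_D$ proves (a). In (b) this inclusion must hold for all $s\in\X$ and $t\in K^{hom}$. Scaling $s$ forces $(\sigma_s-s)_D=0$. A field of $\Ss$ with zero deviator is constant, so $\sigma_s\equiv s$. The inclusion then reduces to $K^{hom}\subset K(y)$ a.e.
\end{proof}

\subsection{Isotropic phases}
Consider finitely many phases of finite perimeter with $K(y)=\overline B(0,k(y))$. In the scalar case let $\C(y)=\alpha(y)\II$. In the vectorial case let $\C(y)\xi=\alpha(y)\xi_D+\kappa(y)(\tr\xi)\II$. The functions $\alpha,\kappa,k$ are positive and constant on each phase. The material is \emph{homogeneous} if they are constant a.e.

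\begin{theorem}[\bf Rigidity]\label{thm:rigid}
Let $N\ge2$.
\begin{itemize}
\item[(a)] In the scalar case, $W^{hom}$ is elasto-plastic if and only if the material is homogeneous. The same holds for $f^{hom}$.
\item[(b)] In the vectorial case, $f^{hom}$ is elasto-plastic if and only if the material is homogeneous. If $W^{hom}$ is elasto-plastic, then $\kappa$ is constant; if in addition $\alpha$ is constant, the material is homogeneous.
\end{itemize}
\end{theorem}

In the proof of (a), the elastic stress acts as a calibration for the cell problem defining $H^{hom}$, in the sense used for stable norms \cite{CGN}.

\begin{proof}[Proof of (a)]
For a homogeneous material both densities are elasto-plastic, by Proposition \ref{prop:crit}. Suppose conversely that $W^{hom}$ is elasto-plastic. Merge the phases that have the same pair $(\alpha,k)$.

Let $u_\xi$ solve $\dv(\alpha\nabla u_\xi)=0$ with $u_\xi-\xi\cdot y$ periodic. Then $\alpha\nabla u_\xi=\sigma_s$ for $s=\C^{hom}\xi$. Let $\|\cdot\|$ be the gauge of $(\C^{hom})^{-1}K^{hom}$. Proposition \ref{prop:crit} gives
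\begin{equation}\label{eq:lip}
\alpha|\nabla u_\xi|\le k\|\xi\|\quad\text{a.e.}
\end{equation}
In particular $u_\xi$ is Lipschitz.

\step{1}{Plastic and elastic strains are aligned}
Fix $\xi$ with $\|\xi\|=1$, and write $u:=u_\xi$, $s:=\C^{hom}\xi$ and $\sigma:=\alpha\nabla u$. Let $\zeta\ne0$ be an outer normal to $K^{hom}$ at the boundary point $s$. Let $v_n=\zeta\cdot y+\ph_n$ be a minimizing sequence for $H^{hom}(\zeta)$. Since $\int\sigma\cdot\nabla v_n=s\cdot\zeta=H^{hom}(\zeta)$, we have
\[
\int_\ys(k|\nabla v_n|-\sigma\cdot\nabla v_n)\,dy\to0.
\]
If $|\sigma|\le k$, then $|\sigma\wedge b|^2\le2k|b|\,(k|b|-\sigma\cdot b)$ for every vector $b$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:wedge}
\nabla u\wedge\nabla v_n\to0\quad\text{in }L^1(\ys).
\end{equation}
But $\int_\ys\nabla u\wedge\nabla v_n=\xi\wedge\zeta$, so $\zeta$ is parallel to $\xi$. As $s\cdot\xi$ and $s\cdot\zeta$ are both positive, we may take $\zeta=\xi$. Thus
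\begin{equation}\label{eq:Hxi}
H^{hom}(\xi)=s\cdot\xi=\int_\ys\alpha|\nabla u|^2dy.
\end{equation}

\step{2}{Irrational directions}
Suppose now that the components of $\xi$ are rationally independent. We claim that, if $h\in L^\infty(\ys)$ and $h\nabla u$ is curl-free, then $h$ is a.e. constant on $\{\nabla u\ne0\}$.

Write $h\nabla u=\nabla G$, with $G$ Lipschitz on $\R^N$. The mean of $\nabla G$ is parallel to $\xi$, because $\int_\ys\nabla G\wedge\nabla u=0$. Testing with $\sigma$ shows that this mean is $\gamma(h)\xi$, where
\[
\gamma(h):=\int_\ys h\,\alpha|\nabla u|^2dy\Big/\int_\ys\alpha|\nabla u|^2dy .
\]
So $g:=G-\gamma(h)u$ is periodic and Lipschitz, with $\nabla g=(h-\gamma(h))\nabla u$. We must show that $g$ is constant.

If it is not, pick $\min g<a<b<\max g$. The open sets $O_1:=\{g<b\}$ and $O_2:=\{g>a\}$ cover $\ys$. Let $\phi\in C^1(\R)$ vanish on $(-\infty,b]$ and be positive on $(b,\infty)$. Since $\nabla g\wedge\nabla u=0$, the field $\phi(g)\nabla u$ is curl-free. It is thus the gradient of a function $G_1$ with mean slope $\gamma_1\xi$, where $\gamma_1=\gamma(\phi(g))$. We have $\gamma_1>0$: as $(g-b)^+$ is not constant, $\nabla g$, and hence $\nabla u$, is non-zero on a subset of $\{g>b\}$ of positive measure.

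Now $G_1$ is locally constant on the lift of $O_1$. So the winding vector $n\in\Z^N$ of any loop in $O_1$ satisfies $\gamma_1\xi\cdot n=0$, that is, $n=0$. The same is true in $O_2$. Consequently $dy_1$ is exact on $O_1$ and $dy_2$ is exact on $O_2$. Using cut-offs, we find smooth closed forms on $\ys$, cohomologous to $dy_1$ and $dy_2$, which vanish on $\{g\le\frac{a+b}2\}$ and on $\{g\ge\frac{a+b}2\}$ respectively. Their exterior product is zero, whereas $dy_1\wedge dy_2$ is not exact on $\ys$. This contradiction proves the claim.

Up to constants and a subsequence, the periodic functions $z_n:=v_n-u$ converge in $L^1$ to some $z\in BV(\ys)$. By \eqref{eq:wedge}, the curl of $\arctan(z_n)\nabla u$ tends to zero in $L^1$. Hence $\arctan(z)\nabla u$ is curl-free, and by the claim $z$ is constant on $\{\nabla u\neq0\}$. Its approximate gradient therefore vanishes a.e. on that set.

Since $\nabla v_n\weakst\nabla u+Dz$, Theorem \ref{thm:explicit} and Lemma \ref{lem:relax}(a) give
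\[
\int_\ys k|\nabla u|\,dy\le\hs_\ys(\nabla u+Dz)\le H^{hom}(\xi).
\]
Together with \eqref{eq:lip} and \eqref{eq:Hxi}, this shows that $|\nabla u|\in\{0,k/\alpha\}$ a.e.

Define the matrix $A(y)$ by $A(y)\xi=\nabla u_\xi(y)$. Irrational directions are dense, and $\{\|\xi\|=1\}$ is connected. Hence, for a.e. $y$,
\begin{equation}\label{eq:alt}
\text{either }A(y)=0,\quad\text{or }\ \alpha(y)|A(y)\xi|=k(y)\|\xi\|\ \text{ for all }\xi.
\end{equation}

\step{3}{There are no interfaces}
Let $Z_i:=\{y\in\ys_i:A(y)\ne0\}$. Fix a point $y_0$ in some $\ys_j^1$ or $\Sigma_{jl}$, and any sequence $r\to0$. The rescaled coefficients converge in $L^1_{loc}$ to limits $\alpha^0,k^0$. These are constant in the first case, and constant on two half-spaces in the second.

The functions $r^{-1}(u_\xi(y_0+r\,\cdot)-u_\xi(y_0))$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly, for all $\xi$, to solutions $u_\xi^0$ of $\dv(\alpha^0\nabla u_\xi^0)=0$. Testing the equation with a cut-off times the difference shows that the convergence is strong in $H^1_{loc}$. So $A(y_0+r\,\cdot)\to A^0$ in $L^2_{loc}$, and $A^0$ satisfies \eqref{eq:alt} with $\alpha^0,k^0$.

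Where the coefficients are constant, $u^0_\xi$ is harmonic and $|\nabla u_\xi^0|$ takes at most two values. By continuity it is constant there. Since $\Delta|\nabla u^0_\xi|^2=2|\nabla^2u_\xi^0|^2$, the matrix $A^0$ is constant there too.

At an interface point, the two values $A^\pm$ of $A^0$ satisfy
\[
A^+\xi-A^-\xi\parallel\nu,\qquad\alpha^+A^+\xi\cdot\nu=\alpha^-A^-\xi\cdot\nu\qquad\text{for all }\xi.
\]
If one of them is non-zero, so is the other, and both are invertible by \eqref{eq:alt}. Choosing $\xi\ne0$ with $A^+\xi\perp\nu$ gives $A^+\xi=A^-\xi$, hence $k^+/\alpha^+=k^-/\alpha^-$. Choosing $\xi\ne0$ with $A^+\xi\parallel\nu$ gives $\alpha^+A^+\xi=\alpha^-A^-\xi$, hence $k^+=k^-$. This is impossible for distinct phases, so $A^0=0$ at interface points.

By \eqref{eq:alt}, $|A|$ is bounded away from zero on the sets $Z_i$. In both cases, therefore, every cluster value of $|Z_i\cap B(y_0,r)|/|B(y_0,r)|$ as $r\to0$ is $0$ or $1$. By continuity in $r$, the set $Z_i$ has density $0$ or $1$ at $y_0$.

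The essential boundary of $Z_i$ is thus $\hn$-null. By Federer's criterion \cite[4.5.11]{Fed}, $Z_i$ has zero perimeter, so $|Z_i|\in\{0,1\}$. Since $\bar A=\II$, some $Z_i$ has measure one, and the material is homogeneous.
\end{proof}

\begin{proof}[Proof of (b)]
The Fourier coefficient of a field $\ds\ph$ at $n\in\Z^N\setminus\{0\}$ has the form $a\odot n$. It is therefore orthogonal to $b\otimes b$ whenever $b\perp n$.

If $W^{hom}$ is elasto-plastic, Proposition \ref{prop:crit}(a) applied to all multiples of $\II$ gives $(\sigma_\II)_D=0$, so $\sigma_\II\equiv\II$. Then $\C^{-1}\II=\II/(N\kappa)$ is a constant plus a symmetrized gradient. All non-zero Fourier modes of $1/\kappa$ must vanish, so $\kappa$ is constant. If $f^{hom}$ is elasto-plastic, then $\sigma_s\equiv s$ for all $s$. Taking $s=(b\otimes b)_D$ with $b\perp n$ shows in the same way that $\alpha$ is constant.

It remains to prove that $k$ is constant if $\C$ is constant and $W^{hom}$ is elasto-plastic. In that case $\sigma_s\equiv s$, so Proposition \ref{prop:crit}(a) gives $H^{hom}=k_0|\cdot|$, where $k_0:=\operatorname{ess\,inf}k$. Choose $\xi\in\X_D$ outside the countably many proper subspaces $\X_n$, $n\in\Z^N\setminus\{0\}$.

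A minimizing sequence for $H^{hom}(\xi)$ has a weak* cluster point $P=\xi+\ds\ph$. It satisfies
\[
k_0|P|(\ys)\le\hs_\ys(P)\le k_0|\xi|=k_0|\bar P|.
\]
Hence $P=\xi\,\mm$ for a probability measure $\mm$. By the choice of $\xi$, the non-zero Fourier modes of $\mm$ vanish, so $P=\xi\leb$. Theorem \ref{thm:explicit} now gives $|\xi|\int k\,dy\le k_0|\xi|$, and $k$ is constant.
\end{proof}

\begin{remark}
The perimeter assumption cannot be dropped from Theorems \ref{thm:explicit} and \ref{thm:rigid}. In the scalar case take $\alpha=1$. Let $O\subset\ys$ be the union, over $n\in\Z^N\setminus\{0\}$, of slabs $\{\dist(n\cdot y,\Z)<\delta_n\}$, so thin that $|O|<1/2$. Put $k=1$ on $O$ and $k=2$ elsewhere.

Take $v=\phi(n\cdot y)$, where $\phi$ is smooth and non-decreasing, $\phi(t+1)=\phi(t)+1$, and $\phi'$ is supported within $\delta_n$ of $\Z$. Then $\int k|\nabla v|\,dy=|n|$. Thus $H^{hom}=|\cdot|$, and $f^{hom}$ is elasto-plastic by Proposition \ref{prop:crit}, although $k$ is not constant. Moreover, if $|n|\to\infty$ and $n/|n|\to\xi$, then $\nabla v/|n|\weakst\xi$. It follows that $\hs_\ys(\xi)=1<\int H(y,\xi)\,dy$.\hfill\P
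\end{remark}

\section*{Appendix: discarding sets of small perimeter}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}

The proof below combines the covering argument of the boxing inequality with a Whitney decomposition of a level set of a maximal function, as in Lipschitz truncation, and with one-dimensional slicing.

Fix $\psi\in C_c^1(B(0,3/4))$ with $0\le\psi\le1$ and $\psi=1$ on $B(0,1/2)$. For $B_r=B(y_0,r)$, put $\psi_r(y):=\psi((y-y_0)/r)$.

\begin{lemma}\label{lem:removal}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $v^1,v^2\in BD(B_r)$, and let $F$ be a set with
\[
r^{-N}|F\cap B_r|+r^{1-N}|D\chi_F|(B_r)\le\delta .
\]
Then there is an open set $G$, containing almost every point of $F\cap B_{3r/4}$, such that
\[
|G|\le\eta r^N,\qquad\Big|\int_G\psi_r\,d\ds v^l\Big|\le\eta\,\big(|\ds v^1|+|\ds v^2|\big)(B_r),\quad l=1,2.
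\]
\end{lemma}

\begin{proof}
By scaling, take $y_0=0$ and $r=1$. Let $\mu:=|D\chi_F|$ and $\mm:=|\ds v^1|+|\ds v^2|$, both restricted to $B_1$. For $t>0$ consider the open sets
\[
G_t:=\{x\in\R^N:\ \mu(B(x,\varrho))>t\varrho^{N-1}\text{ for some }\varrho>0\}.
\]
They grow as $t$ decreases, and Vitali's covering lemma gives $|G_t|\le C(\delta/t)^q$.

Let $x\in B_{3/4}$ be a density point of $F$. If $\delta$ is small, $F$ fills exactly half of some ball $B(x,\varrho)$ with $\varrho<1/4$. By the relative isoperimetric inequality, $x\in G_{t_0}$ for a constant $t_0=t_0(N)$.

Fix a small $\vartheta\in(0,1)$ and an integer $L$. Among the levels $t=t_0\vartheta^j$, $0\le j<L$, there is one for which
\[
\mm(G_{\vartheta t}\setminus G_t)\le\mm(B_1)/L .
\]
Set $G:=G_{\vartheta t}\supset G_{t_0}$. Then $|G|\le C(\delta/(t_0\vartheta^L))^q$.

Take a Whitney covering of $G$ by balls $U_k=B(x_k,r_k)\subset G$ with bounded overlap and $\dist(x_k,\R^N\setminus G)\le Cr_k$. Take also $\zeta_k\in C_c^\infty(U_k)$ with $\zeta_k\ge0$, $\sum_k\zeta_k=\chi_G$ and $|\nabla\zeta_k|\le C/r_k$. For $\delta$ small, the balls which meet $B_{3/4}$ lie in $B_1$. Fix one of them.

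There is a point outside $G$ within distance $Cr_k$ of $x_k$. Hence
\[
\mu(B(x,\varrho))\le C\vartheta t\,\varrho^{N-1}\qquad\text{for }x\in U_k,\ \varrho\ge r_k .
\]
If $C\vartheta<1$, every $x\in G_t\cap U_k$ therefore has a radius $\varrho<r_k$ with $\mu(B(x,\varrho))>t\varrho^{N-1}$. By Vitali's lemma, $G_t\cap U_k$ is covered by balls whose radii satisfy
\[
\sum\varrho^{N-1}\le Ct^{-1}\mu(B(x_k,2r_k))\le C\vartheta r_k^{N-1}.
\]
Given a unit vector $b$, let $Z$ be the union of the lines parallel to $b$ that meet $G_t\cap U_k$. It is open, and $|Z\cap U_k|\le C\vartheta r_k^N$.

Let $R$ be the rigid motion associated with $v^l$ on $U_k$. Put $h:=(v^l-R)\cdot b$ in the vectorial case and $h:=v^l-R$ in the scalar case. Then $\partial_bh$ is the component of $\ds v^l$ along $b\otimes b$, respectively along $b$, and $\|h\|_{L^q(U_k)}\le C\mm(U_k)$.

The function $\chi_Z$ is an increasing limit of smooth functions which are constant in the direction $b$. So we may integrate by parts on $Z$, and H\"older's inequality gives
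\[
\Big|\int_Z\psi\zeta_k\,d\partial_bh\Big|=\Big|\int_Zh\,\partial_b(\psi\zeta_k)\,dx\Big|\le\frac C{r_k}|Z\cap U_k|^{1/N}\mm(U_k)\le C\vartheta^{1/N}\mm(U_k).
\]
The corresponding integral over the complement of $Z$ is at most $\mm(U_k\setminus G_t)$.

Finitely many directions $b$ determine an element of $\X$. Summing over $k$ and using the bounded overlap, we obtain
\[
\Big|\int_G\psi\,d\ds v^l\Big|\le C\vartheta^{1/N}\mm(B_1)+C\mm(G\setminus G_t)\le C\Big(\vartheta^{1/N}+\frac1L\Big)\mm(B_1).
\]
Choose $\vartheta$ and $L$ in terms of $\eta$, and then choose $\delta$.
\end{proof}

\end{document}
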